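\documentclass[a4paper,leqno]{article}
\usepackage[a4paper,total={6in,8in}]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{note*}{Note}

\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Lult}{\mathrm{Lult}}
\newcommand{\Geom}{\mathrm{Geom}}
\newcommand{\Coalg}{\mathrm{Coalg}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\ev}{\mathrm{ev}}

\title{Germs and conceptual completeness of geometric logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that geometric morphisms between toposes with enough points are the same as left ultrafunctors between their generalised ultracategories of points. The theorem is due to Hamad, to Saadia, and to van Gool, Marqu\`es and Tarantino. A set $X$ of points of a topos determines a comonad on $\Set^X$, which sends a family of sets to its germs of discontinuous sections. We show by an elementary argument with ultrafilters that the left ultrafunctors from $X$ to $\Set$ are exactly the coalgebras for this comonad. The theorem then follows from the comonadicity of surjections of toposes. The proof needs no topological groupoids, no \'etale spaces and no analysis of subobjects.
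\end{abstract}

\tableofcontents

\section{Introduction}

A Grothendieck topos can be read as a geometric theory, and its points as the $\Set$-models of that theory. Having enough points is then a completeness theorem. Conceptual completeness asks for more, namely to rebuild the topos from the models. The bare category of models does not suffice, just as the specialisation order of a space does not determine its topology. For spaces the missing information is the convergence of ultrafilters \cite{Barr}. For coherent theories it is the ultraproduct construction.

\begin{theorem*}[Makkai \cite{Makkai}]
Evaluation identifies a small pretopos, up to equivalence, with the category of $\Set$-valued ultrafunctors on its models.
\end{theorem*}

\begin{theorem*}[Lurie \cite{Lurie}]
Evaluation identifies a coherent topos, up to equivalence, with the category of $\Set$-valued left ultrafunctors on its points.
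\end{theorem*}

For a general topos $E$, an ultraproduct of points need not be a point. It is still a functor $E\to\Set$, so one can speak of morphisms from a point into it. These morphisms make the points of $E$ into a \emph{generalised ultracategory} $M_E$. Our purpose is to give a simpler proof of the main theorem of Hamad \cite[Theorem 7.1]{Hamad}.

\begin{theorem*}
If $E$ and $E'$ are toposes with enough points, then $\Geom(E,E')\simeq\Lult(M_E,M_{E'})$.
\end{theorem*}

\begin{note*}
The result was found independently by Saadia \cite{Saadia} and by van Gool, Marqu\`es and Tarantino \cite{GMT}. The proofs in \cite{Hamad,Saadia} first treat topological spaces, and then pass to toposes through the groupoid representation theorem of Butz and Moerdijk \cite{BM}.

The simplest earlier proof known to us is that of \cite{GMT}, which avoids groupoids and generalises Makkai's argument. It develops \'etale maps of ultraconvergence spaces, identifies them with $\Set$-valued left ultrafunctors, and shows that they form an infinitary pretopos. It then proves separately that evaluation is full on subobjects and that it is covering, and deduces that it is an equivalence. None of these steps is needed below.
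\end{note*}

\subsection{Structure of the paper and method}

Sections \ref{sec:points} and \ref{sec:morphisms} recall the definitions and the textbook facts that we use. Appendix A checks that our conventions agree with those of \cite{Hamad}. The proof is in Sections \ref{sec:germs} and \ref{sec:main}.

Let $X$ be a set of points of $E$, let $p^*\colon E\to\Set^X$ take stalks, and let $G=p^*p_*$ be the resulting comonad. An element of $(GS)_x$ is a germ at $x$ of an arbitrary section of the family $S$. Such a germ can be evaluated along any generalised morphism out of $x$. Section \ref{sec:germs} shows that a germ is determined by its values, and that the action of a left ultrafunctor on an element is evaluation of a germ. The second statement, Lemma \ref{lem:exist}, is the only substantial step. Once it is known, the axioms of a left ultrafunctor become the axioms of a coalgebra, and we obtain Theorem \ref{thm:coalg}:

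\begin{theorem*}
For every set $X$ of points of a topos, the categories $\Lult(X,\Set)$ and $\Coalg(G)$ are isomorphic.
\end{theorem*}

When $X$ is separating, $\Coalg(G)\simeq E$ by Beck's theorem. This gives fullness, faithfulness and essential surjectivity together. The rest of Section \ref{sec:main} is formal.

\begin{note*}
Several ingredients have a history. The pair $(X,G)$ is an ionad in the sense of Garner \cite{Garner}. The authors of \cite{GMT} observe that the reconstruction theorem can be viewed as a statement about ionads, and leave the connection implicit. Lemma \ref{lem:yoneda} is the usual way of building a morphism into an ultraproduct from a directed system.

In Lemma \ref{lem:exist}, the idea that an element should depend on finitely many elements of the model goes back to Makkai \cite{Makkai}. The device of choosing pairs of indices in Step 2 is used, for a single map of ultrafilters, by Saadia and Yuksel \cite[Lemma 1.9]{SY}. The filter to which we apply it is a coproduct in the category of filters \cite{Blass}, a category used in this subject by Saadia and Tarantino \cite{ST}. The exchange of variables in Section \ref{sec:third} is the same kind as in \cite[Section 7.2]{Hamad}. Our contribution is Lemma \ref{lem:exist} with its direct proof, and the derivation of the theorem from it.
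\end{note*}

\section{The generalised ultracategory of points}\label{sec:points}

We use the axiom of choice. Toposes are Grothendieck toposes, index sets are small, and categories of functors on large categories are formed in a larger universe.

\subsection{Ultraproducts of sets}

For an ultrafilter $\mu$ on $I$, put $\int_I S_i\,d\mu=\varinjlim_{U\in\mu}\prod_{i\in U}S_i$. Its elements are families $(u_i)_i$ defined almost everywhere, taken up to equality almost everywhere. A map $h\colon I\to J$ gives the pushforward ultrafilter $h\mu$ and the map
\[
\Delta_h\colon\int_J S_j\,d(h\mu)\to\int_I S_{h(i)}\,d\mu,\qquad (u_j)_j\mapsto(u_{h(i)})_i .
\]
Given ultrafilters $\nu_i$ on sets $J_i$, their \emph{sum} $\sum_\mu\nu_i$ is the ultrafilter on $\coprod_I J_i$ consisting of the sets $V$ with $\{i: V\cap J_i\in\nu_i\}\in\mu$. We identify an ultraproduct along the sum with the iterated ultraproduct $\int_I\int_{J_i}S_j\,d\nu_i\,d\mu$, and an ultraproduct over the one-point set $*$ with its only factor.

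Directed posets are nonempty. An ultrafilter on a directed poset is \emph{final} if it contains every set $\{d: d\geq e\}$. These sets have the finite intersection property, so final ultrafilters exist.

\subsection{Points of a topos}

We identify a geometric morphism $E\to E'$ with its inverse image. Thus, by the adjoint functor theorem, $\Geom(E,E')$ is the category of functors $E'\to E$ preserving finite limits and small colimits, and all natural transformations. A \emph{point} of $E$ is such a functor $E\to\Set$. A set of points is \emph{separating} if its members jointly reflect isomorphisms, and $E$ has \emph{enough points} if there is a separating set. (Allowing a separating class gives the same notion \cite[C2.2]{Elephant}.)

\begin{definition}
Let $x$ and $(y_i)_{i\in I}$ be points of $E$, and let $\mu$ be an ultrafilter on $I$. A \emph{generalised morphism} $r\colon x\to\int_I y_i\,d\mu$ is a family of maps $r_A\colon x(A)\to\int_I y_i(A)\,d\mu$, natural in $A\in E$. There are three operations.
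\begin{itemize}
\item The \emph{unit} $\kappa_x\colon x\to\int_* x\,d{*}$ has identity components.
\item The \emph{change of base} of $r\colon x\to\int_J y_j\,d(h\mu)$ along $h\colon I\to J$ is $\Xi_h(r)\colon x\to\int_I y_{h(i)}\,d\mu$, with components $\Delta_h\circ r_A$.
\item The \emph{composite} of $r\colon x\to\int_I y_i\,d\mu$ with morphisms $s_i\colon y_i\to\int_{J_i}z_j\,d\nu_i$, given for almost all $i$, is $(s_i)\circ r\colon x\to\int_{\coprod J_i}z_j\,d(\sum_\mu\nu_i)$, with components $\bigl(\int_I (s_i)_A\,d\mu\bigr)\circ r_A$.
\end{itemize}
The points of $E$ with this structure form the generalised ultracategory $M_E$.
\end{definition}

Any set $X$ of points inherits this structure. The same formulas make $\Set$ a generalised ultracategory, whose generalised morphisms are the functions $S\to\int_I S_i\,d\mu$. No other examples occur in this paper, so we do not need the abstract axioms. For $a\in x(A)$ we abbreviate $r_A(a)$ to $r(a)$.

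We use two standard facts about toposes. Neither involves ultrafilters.

\begin{itemize}
\item[(T1)] \emph{Stalks are directed colimits} \cite[IV.6.8 and I.8.1.6]{SGA4}. Every point $x$ has a \emph{presentation}: a directed poset $D$, an inverse system $(\pi_{de}\colon A_d\to A_e)_{d\geq e}$ in $E$, and compatible elements $a_d\in x(A_d)$ inducing an isomorphism $\varinjlim_d E(A_d,-)\cong x$. Given a small site of definition with canonical functor $\ell\colon C\to E$, the system can be taken to be the image of a system $(c_d)$ in $C$, in such a way that the $a_d$ also induce $\varinjlim_d C(c_d,-)\cong x\ell$.

\item[(T2)] \emph{Surjections are comonadic} \cite[VII.4]{MM}, \cite[A4.2.6]{Elephant}. Let $p^*\dashv p_*$ be a geometric morphism with codomain $E$ and unit $\eta$. If $p^*$ reflects isomorphisms, then $A\mapsto(p^*A,p^*\eta_A)$ is an equivalence from $E$ to the category of coalgebras for the comonad $p^*p_*$. This is a special case of Beck's theorem.
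\end{itemize}

Given a presentation, a point $y$, an element $b\in y(A_d)$ and $e\leq d$, we write $b|_e$ for $y(\pi_{de})(b)$.

\begin{lemma}\label{lem:yoneda}
Let $x$ be a point with a presentation $(A_d,a_d)_{d\in D}$.
\begin{enumerate}
\item[(a)] Two generalised morphisms out of $x$ with the same target are equal if they agree on every $a_d$.
\item[(b)] Let $\mu$ be a final ultrafilter on $D$. For each $d$ let $y_d$ be a point and let $b_d\in y_d(A_d)$. Then there is $r\colon x\to\int_D y_d\,d\mu$ with $r(a_e)=(b_d|_e)_{d\geq e}$ for all $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Yoneda lemma, for any functor $P\colon E\to\Set$, the map $r\mapsto(r(a_e))_e$ is a bijection from natural transformations $x\to P$ to $\varprojlim_e P(A_e)$. This gives (a). It also gives (b), since the elements $(b_d|_e)_{d\geq e}$ of $\int_D y_d(A_e)\,d\mu$ are compatible as $e$ varies.
\end{proof}

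\section{1-morphisms and 2-morphisms}\label{sec:morphisms}

A \emph{left ultrafunctor} $F$ sends objects to objects, and sends each $r\colon x\to\int_I y_i\,d\mu$ to a generalised morphism $F(r)\colon F(x)\to\int_I F(y_i)\,d\mu$, subject to three axioms:
\begin{itemize}
\item[(L1)] $F(\kappa_x)=\kappa_{F(x)}$;
\item[(L2)] $F(\Xi_h(r))=\Xi_h(F(r))$;
\item[(L3)] $F((s_i)\circ r)=(F(s_i))\circ F(r)$.
\end{itemize}
A \emph{$2$-morphism} $\alpha\colon F\to F'$ is a family of morphisms $\alpha_x\colon F(x)\to F'(x)$ such that
\[
F'(r)\circ\alpha_x=\Bigl(\int_I\alpha_{y_i}\,d\mu\Bigr)\circ F(r)
\qquad\text{for every } r\colon x\to\int_I y_i\,d\mu .
\]
We write $\Lult(-,-)$ for the resulting categories.

Each $A\in E$ gives a left ultrafunctor $\ev_A\colon M_E\to\Set$, with $\ev_A(x)=x(A)$ and $\ev_A(r)=r_A$. This defines the evaluation functor $\ev\colon E\to\Lult(M_E,\Set)$. Restricting to a set $X$ of points gives $\ev^X\colon E\to\Lult(X,\Set)$.

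\section{Germs over a set of points}\label{sec:germs}

Fix a set $X$ of points of a topos $E$. In this section all points belong to $X$, including those in the targets of generalised morphisms.

The functor $p^*\colon E\to\Set^X$, $A\mapsto(y(A))_{y\in X}$, preserves finite limits and small colimits. Let $p_*$ be its right adjoint, with unit $\eta$ and counit $\varepsilon$. Then $G=p^*p_*$ is a comonad with counit $\varepsilon$ and comultiplication $\delta=p^*\eta p_*$.

For $S\in\Set^X$, we call the elements of $(GS)_x=x(p_*S)$ \emph{germs} at $x$. Let $a\in x(A)$, and let $t\colon p^*A\to S$ be a morphism, that is, an arbitrary family of functions $t_y\colon y(A)\to S_y$. They define a germ
\[
[t,a]=x(\hat t)(a),\qquad\text{where $\hat t\colon A\to p_*S$ is the transpose of $t$.}
\]
Given a presentation of $x$, every germ at $x$ has the form $[t,a_e]$, and $[t,a_e]=[t\circ p^*\pi_{de},a_d]$ for $d\geq e$.

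Germs can be evaluated along a generalised morphism $r\colon x\to\int_I y_i\,d\mu$, by the map
\[
r^S=\Bigl(\int_I(\varepsilon_S)_{y_i}\,d\mu\Bigr)\circ r_{p_*S}\colon\ (GS)_x\longrightarrow\int_I S_{y_i}\,d\mu .
\]
Since $r$ is natural and $\varepsilon_S\circ p^*\hat t=t$, we have
\begin{equation}\label{eq:value}
r^S[t,a]=\Bigl(\int_I t_{y_i}\,d\mu\Bigr)(r(a)).
\end{equation}

\begin{lemma}\label{lem:separate}
If $g\neq g'$ in $(GS)_x$, then $r^S(g)\neq r^S(g')$ for some generalised morphism $r$ out of $x$.
\end{lemma}

\begin{proof}
Choose a presentation of $x$ and write $g=[t,a_e]$ and $g'=[t',a_e]$ with the same $e$. Replace $D$ by its cofinal subset $\{d:d\geq e\}$. For each $d$ we have $t\circ p^*\pi_{de}\neq t'\circ p^*\pi_{de}$, since $g\neq g'$. So there are $y_d\in X$ and $b_d\in y_d(A_d)$ with $t_{y_d}(b_d|_e)\neq t'_{y_d}(b_d|_e)$. By \eqref{eq:value}, the morphism $r$ of Lemma \ref{lem:yoneda}(b) separates $g$ from $g'$.
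\end{proof}

For a left ultrafunctor $F\colon X\to\Set$, we also write $F$ for the family $(F(y))_{y\in X}$.

\begin{lemma}\label{lem:exist}
Let $F\colon X\to\Set$ be a left ultrafunctor, let $x\in X$ and let $v\in F(x)$. There is a unique germ $g\in(GF)_x$ such that $r^F(g)=F(r)(v)$ for every generalised morphism $r$ out of $x$.
\end{lemma}

\begin{proof}
Uniqueness is Lemma \ref{lem:separate}. For existence, it is enough to find a germ that works for any given nonempty \emph{set} of morphisms out of $x$. Indeed, $(GF)_x$ is a set, so by Lemma \ref{lem:separate} some nonempty set $R$ of morphisms separates all its elements. Let $g$ work for $R$. For any $r$, a germ that works for $R\cup\{r\}$ must equal $g$. Hence $g$ works for $r$.

So let $r_k\colon x\to\int_{J_k}y_j\,d\nu_k$ be given for $k$ in a nonempty set $K$, and fix a presentation $(A_d,a_d)_{d\in D}$ of $x$. Put $J=\coprod_K J_k$, with projection $q\colon J\to K$. Call $U\subseteq J$ \emph{thick} if $U\cap J_k\in\nu_k$ for every $k$. The thick sets form a filter. Choose representatives
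\[
F(r_k)(v)=(v_j)_{j\in J_k},\qquad r_k(a_d)=(b^d_j)_{j\in J_k}\qquad(k\in K,\ d\in D).
\]
Then $v_j\in F(y_j)$ is defined for $j$ in a thick set, and so is $b^d_j\in y_j(A_d)$ for each fixed $d$.

\medskip
\noindent\textbf{Step 1.} \emph{Let $\mu$ be an ultrafilter on a set $I$, and let $h\colon I\to J$ be such that $h\mu$ contains every thick set. Then there is $r_h\colon x\to\int_I y_{h(i)}\,d\mu$ with}
\[
F(r_h)(v)=(v_{h(i)})_i\qquad\text{\emph{and}}\qquad r_h(a_d)=(b^d_{h(i)})_i\quad\text{\emph{for all $d$.}}
\]

Let $\lambda=qh\mu$. We claim that $h\mu=\sum_\lambda\nu_k$. Suppose that $V\in\sum_\lambda\nu_k$, so that $L=\{k:V\cap J_k\in\nu_k\}$ lies in $\lambda$. Then $h\mu$ contains both $q^{-1}(L)$ and the thick set $V\cup q^{-1}(K\setminus L)$. Their intersection is contained in $V$, so $V\in h\mu$. An inclusion of ultrafilters is an equality, and the claim follows.

Let $c\colon x\to\int_K x\,d\lambda$ be the change of base of $\kappa_x$ along $K\to *$. By the claim we may define
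\[
r_h=\Xi_h\bigl((r_k)\circ c\bigr).
\]
By (L1) and (L2), $F(c)(v)$ is the constant family $(v)_k$. By (L3), $F((r_k)\circ c)(v)=(v_j)_{j\in J}$. By (L2), $F(r_h)(v)=(v_{h(i)})_i$. The same computation for the left ultrafunctor $\ev_{A_d}$ and the element $a_d$ gives the second formula.

\medskip
Let $I$ now be the set of pairs $(N,U)$, where $N\subseteq D$ is finite and $U$ is a thick set on which $v_j$ and the $b^d_j$ with $d\in N$ are defined. Order it by $(N,U)\leq(N',U')$ if $N\subseteq N'$ and $U\supseteq U'$. This poset is directed. For every $d\in D$ and every thick $V$, it contains a pair with $d\in N$ and $U\subseteq V$.

\medskip
\noindent\textbf{Step 2.} \emph{There is $(N,U)\in I$ such that, for all $j,j'\in U$,}
\begin{equation}\label{eq:support}
y_j=y_{j'}\ \text{ and }\ b^d_j=b^d_{j'}\text{ for all }d\in N\quad\Longrightarrow\quad v_j=v_{j'} .
\end{equation}

Suppose not. For each $i=(N,U)$ choose a counterexample $j=h(i)$, $j'=h'(i)$ in $U$. Let $\mu$ be a final ultrafilter on $I$. Both $h\mu$ and $h'\mu$ contain every thick set, so Step 1 gives $r_h$ and $r_{h'}$. These have the same target, because $y_{h(i)}=y_{h'(i)}$ for all $i$. They agree on each $a_d$, because $d\in N$ for almost all $(N,U)$. So $r_h=r_{h'}$ by Lemma \ref{lem:yoneda}(a). But $F(r_h)(v)\neq F(r_{h'})(v)$, because $v_{h(i)}\neq v_{h'(i)}$ for all $i$. This is a contradiction.

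\medskip
\noindent\textbf{Step 3.} \emph{Construction of the germ.}

There is $e\in D$ such that $F(y)\neq\varnothing$ for every $y\in X$ with $y(A_e)\neq\varnothing$. Otherwise Lemma \ref{lem:yoneda}(b) would give $r\colon x\to\int_D y_d\,d\mu$ with every $F(y_d)$ empty, and $F(r)(v)$ would lie in an empty set. Property \eqref{eq:support} passes to larger elements of $I$, so we may assume that $e\in N$.

Put $A=\prod_{d\in N}A_d$. Points preserve finite products, so we have elements $a=(a_d)_{d\in N}\in x(A)$ and $b_j=(b^d_j)_{d\in N}\in y_j(A)$ for $j\in U$. By naturality, $r_k(a)=(b_j)_{j\in J_k}$. For $y\in X$, define $t_y\colon y(A)\to F(y)$ by
\[
t_y(b_j)=v_j\qquad\text{whenever $j\in U$ and $y_j=y$,}
\]
and arbitrarily on the remaining elements. The prescribed values are consistent by \eqref{eq:support}. The remaining values can be chosen because $e\in N$. By \eqref{eq:value}, for every $k$,
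\[
r_k^F[t,a]=(t_{y_j}(b_j))_{j\in J_k}=(v_j)_{j\in J_k}=F(r_k)(v).\qedhere
\]
\end{proof}

\section{Conceptual completeness of geometric logic}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $E$ be a topos with enough points and let $E'$ be any topos. The functor
\[
\Geom(E,E')\longrightarrow\Lult(M_E,M_{E'}),\qquad f^*\longmapsto\bigl(x\mapsto xf^*,\ r\mapsto rf^*\bigr),
\]
is an equivalence of categories.
\end{theorem}

We establish three equivalences in turn:
\begin{itemize}
\item $\Lult(X,\Set)\cong\Coalg(G)$ for any set $X$ of points;
\item $\Lult(M_E,\Set)\simeq E$;
\item $\Lult(M_E,M_{E'})\simeq\Geom(E,E')$.
\end{itemize}

\subsection{Equivalence between $\Lult(X,\Set)$ and $\Coalg(G)$}

We keep the setting of Section \ref{sec:germs}. Given any map $\theta\colon S\to GS$ in $\Set^X$, put
\[
S_\theta(x)=S_x,\qquad S_\theta(r)=r^S\circ\theta_x\quad\text{for $r$ out of $x$.}
\]

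\begin{theorem}\label{thm:coalg}
The assignment $(S,\theta)\mapsto S_\theta$ is an isomorphism of categories from $\Coalg(G)$ to $\Lult(X,\Set)$. It carries the functor $A\mapsto(p^*A,p^*\eta_A)$ to $\ev^X$.
\end{theorem}

\begin{proof}
Let $r\colon x\to\int_I y_i\,d\mu$, let $f\colon S\to S'$ and let $A\in E$. Since $(Gf)_x[t,a]=[ft,a]$ and $x(\eta_A)(a)=[\mathrm{id},a]$, formula \eqref{eq:value} gives
\begin{align}
r^{S'}\circ(Gf)_x&=\Bigl(\int_I f_{y_i}\,d\mu\Bigr)\circ r^S,\label{eq:nat}\\
r^{p^*A}\circ x(\eta_A)&=r_A.\label{eq:unit}
\end{align}
Taking $A=p_*S$ in \eqref{eq:unit} gives $r^{GS}\circ(\delta_S)_x=r_{p_*S}$.

We first show that $S_\theta$ is a left ultrafunctor if and only if $\theta$ is a coalgebra. Axiom (L2) always holds, since $(\Xi_h(r))^S=\Delta_h\circ r^S$. Axiom (L1) says that $\varepsilon_S\circ\theta=\mathrm{id}$, since $\kappa_x^S=(\varepsilon_S)_x$. For (L3), take composable $r$ and $(s_i)$, and consider the map
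\[
m=\Bigl(\int_I s_i^S\,d\mu\Bigr)\circ r^{GS}
\]
defined on $(GGS)_x$. The two sides of (L3) are
\begin{align*}
S_\theta((s_i)\circ r)&=\Bigl(\int_I s_i^S\,d\mu\Bigr)\circ r_{p_*S}\circ\theta_x=m\circ(\delta_S\circ\theta)_x,\\
(S_\theta(s_i))\circ S_\theta(r)&=\Bigl(\int_I s_i^S\,d\mu\Bigr)\circ\Bigl(\int_I\theta_{y_i}\,d\mu\Bigr)\circ r^S\circ\theta_x=m\circ(G\theta\circ\theta)_x,
\end{align*}
where the last equality is \eqref{eq:nat}.

As $r$ and $(s_i)$ vary, the maps $m$ are jointly injective. Indeed, given two distinct elements of $(GGS)_x$, Lemma \ref{lem:separate} provides $r$ such that their images $(g_i)_i$ and $(g'_i)_i$ under $r^{GS}$ differ. Then $g_i\neq g'_i$ for almost all $i$, and for each such $i$ the same lemma provides $s_i$ with $s_i^S(g_i)\neq s_i^S(g'_i)$. Hence (L3) is equivalent to $\delta_S\circ\theta=G\theta\circ\theta$.

By Lemma \ref{lem:exist}, every left ultrafunctor $F$ equals $F_\theta$ for exactly one map $\theta\colon F\to GF$. So the assignment is a bijection on objects.

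Let $(S,\theta)$ and $(S',\theta')$ be coalgebras. By \eqref{eq:nat}, a map $f\colon S\to S'$ is a $2$-morphism $S_\theta\to S'_{\theta'}$ if and only if
\[
r^{S'}\circ(\theta'\circ f)_x=r^{S'}\circ(Gf\circ\theta)_x
\]
for all $x$ and all $r$ out of $x$. By Lemma \ref{lem:separate} this means that $\theta'\circ f=Gf\circ\theta$, that is, that $f$ is a morphism of coalgebras. The last assertion of the theorem is \eqref{eq:unit}.
\end{proof}

\subsection{Equivalence between $\Lult(M_E,\Set)$ and $E$}

\begin{theorem}\label{thm:reconstruct}
If $E$ has enough points, then $\ev\colon E\to\Lult(M_E,\Set)$ is an equivalence. So is $\ev^X$ for every separating set $X$.
\end{theorem}

\begin{proof}
The second statement follows from Theorem \ref{thm:coalg} and (T2).

Fix a separating set $X_0$. Every set of points $X\supseteq X_0$ is separating. The restriction functor $\Lult(X,\Set)\to\Lult(X_0,\Set)$ carries $\ev^X$ to $\ev^{X_0}$, so it is an equivalence. Thus, for left ultrafunctors $F,F'\colon M_E\to\Set$, a $2$-morphism $F|_{X_0}\to F'|_{X_0}$ extends uniquely to each set $X\supseteq X_0$.

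Any two of these extensions are restrictions of the extension to the union of their domains. So they define a single family $(\alpha_x)_{x\in M_E}$. This family is a $2$-morphism, because each generalised morphism involves only a set of points. Hence the restriction functor $\rho\colon\Lult(M_E,\Set)\to\Lult(X_0,\Set)$ is fully faithful. Since $\rho\circ\ev=\ev^{X_0}$ is an equivalence, so are $\rho$ and $\ev$.
\end{proof}

\subsection{Equivalence between $\Lult(M_E,M_{E'})$ and $\Geom(E,E')$}\label{sec:third}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A left ultrafunctor $H\colon M_E\to M_{E'}$ consists of points $H(x)$ of $E'$ and maps
\[
H(r)_B\colon H(x)(B)\to\int_I H(y_i)(B)\,d\mu
\]
that are natural in $B\in E'$ and satisfy (L1)--(L3) for each $B$. Put $\Phi(B)(x)=H(x)(B)$ and $\Phi(B)(r)=H(r)_B$. The three axioms say that each $\Phi(B)$ is a left ultrafunctor $M_E\to\Set$. Naturality says that each $B\to B'$ induces a $2$-morphism $\Phi(B)\to\Phi(B')$. In the same way, $2$-morphisms $H\to H'$ are exactly natural transformations $\Phi\to\Phi'$.

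So $\Lult(M_E,M_{E'})$ is isomorphic to the full subcategory of $\Fun(E',\Lult(M_E,\Set))$ on those $\Phi$ for which $\Phi(-)(x)$ is a point of $E'$ for every $x$. By Theorem \ref{thm:reconstruct}, composition with $\ev$ is an equivalence onto this category from the category of functors $\varphi\colon E'\to E$ for which every $x\varphi$ is a point of $E'$.

The points of $E$ preserve finite limits and small colimits, and jointly reflect isomorphisms. Hence every $x\varphi$ preserves these limits and colimits if and only if $\varphi$ does. The last category is therefore $\Geom(E,E')$, and the equivalence obtained is the functor in the statement.
\end{proof}

\begin{note*}
No hypothesis on the points of $E'$ was used. This agrees with the presentation of the theorem as an adjunction in \cite{Saadia}.
\end{note*}

\section*{Appendix A: Comparison of definitions}
\addcontentsline{toc}{section}{Appendix A: Comparison of definitions}

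In \cite{Hamad} the composite $(s_i)\circ r$ is written $\beta(r,(s_i))$, and the sum $\sum_\mu\nu_i$ is written $\int_I\iota_i\nu_i\,d\mu$. There are two further differences of presentation. Neither changes the categories $\Lult$ up to equivalence.

\paragraph{Points on a site.}
In \cite[Section 5.2]{Hamad}, points are continuous flat functors on a site of definition $C$, and generalised morphisms are natural transformations of functors on $C$. Restriction along $\ell\colon C\to E$ is an equivalence from points in our sense to continuous flat functors \cite[VII.5]{MM}. It is also bijective on generalised morphisms $x\to\int_I y_i\,d\mu$, since by (T1) and the Yoneda lemma both sets are identified with
\[
\varprojlim_d\int_I y_i(\ell c_d)\,d\mu
\]
by evaluation at the elements $a_d$. Restriction commutes with the three operations, which are defined componentwise. It is therefore an equivalence of generalised ultracategories. A quasi-inverse extends each continuous flat functor to a point and transports generalised morphisms along these bijections.

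\paragraph{2-morphisms.}
In \cite[Section 4]{Hamad}, a $2$-morphism $F\to F'$ is a pair of families of maps
\begin{align*}
\alpha^1&\colon\Hom\Bigl(z,\int_I F(y_i)\,d\mu\Bigr)\to\Hom\Bigl(z,\int_I F'(y_i)\,d\mu\Bigr),\\
\alpha^2&\colon\Hom\Bigl(F'(x),\int_I z_i\,d\mu\Bigr)\to\Hom\Bigl(F(x),\int_I z_i\,d\mu\Bigr)
\end{align*}
that commute with change of base and satisfy
\[
\alpha^1((s_i)\circ r)=(\alpha^1(s_i))\circ r,\qquad
\alpha^2((s_i)\circ r)=(s_i)\circ\alpha^2(r),\qquad
\alpha^1(F(r))=\alpha^2(F'(r)).
\]
As is remarked there, such a pair amounts to a family of components. To see this, put $\alpha_x=\alpha^1(\kappa_{F(x)})=\alpha^2(\kappa_{F'(x)})$. Applying the first two equations to $r=(\kappa)\circ r$ and to $r=r\circ\kappa$ gives
\[
\alpha^1(r)=(\alpha_{y_i})\circ r,\qquad\alpha^2(r)=r\circ\alpha_x .
\]
The third equation then becomes the condition of Section \ref{sec:morphisms}. Conversely, let $(\alpha_x)$ satisfy that condition. The two displayed formulas define a pair with all the required properties, because composition of functions is associative and the maps $\Delta_h$ are natural. These two constructions are mutually inverse and respect composition of $2$-morphisms.

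\end{document}
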